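\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\bf #1}\ }

\begin{document}

\title{Information limits of chemotaxis with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To climb a chemical gradient, a swimming cell needs a flow of information from its heading to its motor. The least flow compatible with a given drift is known when the cell sees on which side the gradient lies. When it only senses the rate of change of the concentration, the answer was known for small drift, and the effect of memory was left open. We prove that with memory such a cell matches the unconstrained optimum at every speed if it can choose the direction of its turns, and at no positive speed if it cannot. For run-and-tumble motion we find the sharp asymptotics at both ends of the speed range. At low speed, two internal states are optimal and lower the constant in the law of Mattingly, Kamino, Machta and Emonet from $12$ to $6$. At high speed in three dimensions, the price of not controlling the direction of the turns is an iterated logarithm.
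\end{abstract}

\maketitle

\section{Introduction}

A bacterium swims along nearly straight runs, interrupted by sudden turns. Rotational diffusion makes it lose its heading, so it can drift up a gradient only if its turns depend on where it is going. This dependence is measured by an information rate, and experiments indicate that this rate limits the performance of {\it E.~coli} \cite{MKME}. A bacterium does not see the direction of the gradient. It senses one number, the rate of change of the concentration along its path. It does, however, have internal states, and hence memory. We study how much memory can compensate for poor sensing and poor steering.

We set the swimming speed and the rotational diffusion coefficient $D_r$ equal to one, and measure information in nats. Let $d\ge2$, $n=d-1$, and let $\sigma$ be the uniform probability on $\mathbb S^{n}$. Between turns, the heading $X_t\in\mathbb S^n$ is a Brownian motion with generator $\Delta$, and $X_0$ has law $\sigma$. The gradient points along $e_1$. Both the up-gradient velocity and the signal are given by $s(X_t)$, where $s(x)=x\cdot e_1$.

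A turn is instantaneous. It has a label $a$ and acts through a Markov kernel $K_a$ which preserves $\sigma$. There are two kinds.
\begin{itemize}
\item An {\it unsigned turn} is labelled by a probability $a$ on $[0,\pi]$, and $K_a=\int K^\vartheta a({\rm d}\vartheta)$. Here $K^\vartheta(x,\cdot)$ is the uniform law on the points at angle $\vartheta$ from $x$. Examples are the reversal $K^\pi$ and the {\it uniform tumble}, for which $K_a(x,\cdot)=\sigma$.
\item A {\it signed turn} is a rotation $a\in SO(d)$, which sends $x$ to $ax$. In the plane it adds a chosen angle to the heading. In general one reads $X_t$ here as the direction of the gradient in the frame of the cell, and $e_1$ as the swimming axis.
\end{itemize}
A {\it strategy} chooses stopping times $0<T_1\le T_2\le\cdots$ and labels $a_1,a_2,\dots$. It may use the whole past of the signal, its earlier choices, and an independent random seed. The $k$-th turn takes the heading $X_k^-$ to a point $X_k^+$ drawn from $K_{a_k}(X_k^-,\cdot)$. Turns may follow each other without delay, and $X_t$ denotes the heading after all turns at times $\le t$. We require $\E N_T<\infty$, where $N_T$ is the number of turns up to time $T$.

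Call $A=(T_k,a_k)_{k\le N_T}$ the {\it record}. Let $P_T$ be the joint law of the record and the trajectory on $[0,T]$, including the points $X_k^\pm$, and let $P^A_T$ be the law of the record. Let $\mathbf P^A$ be the law of the trajectory when a fixed record $A$ is replayed blindly. The information used by the strategy is the relative entropy
\begin{equation}\label{def:I}
 I_T=H\big(P_T\,\big|\,P_T^A\otimes\mathbf P\big),\qquad (Q\otimes\mathbf P)({\rm d}A,{\rm d}X)=Q({\rm d}A)\,\mathbf P^A({\rm d}X).
\end{equation}
This is the directed information \cite{Massey}, or transfer entropy \cite{Schreiber}, from heading to actions, which is the quantity used in \cite{MKME,LBEMA}. For instance, suppose that turns of one type occur with intensity $\lambda_t$ given the past of $(X,A)$, and $\hat\lambda_t$ given the past of $A$. Then Girsanov's formula gives the usual expression $I_T=\E\int_0^T\lambda_t\log(\lambda_t/\hat\lambda_t)\dd t$ of \cite{SPL}. The speed, the information rate and the turning frequency of a strategy are
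\[
 \liminf_{T\to\infty}\frac1T\E\int_0^Ts(X_t)\dd t,\qquad \I=\limsup_{T\to\infty}\frac{I_T}T,\qquad \limsup_{T\to\infty}\frac{\E N_T}T .
\]

Mattingly, Kamino, Machta and Emonet \cite{MKME} considered tumbling rates close to a constant $\nu$, in dimension three. For instantaneous tumbles with mean cosine $\alpha$ and a small speed $v$, their bound reads
\begin{equation}\label{eq:MKME}
 \I\ \ge\ \frac{3\big((1-\alpha)\nu+2\big)^2}{2(1-\alpha)^2\nu}\,v^2\ \ge\ \frac{12}{1-\alpha}\,v^2 .
\end{equation}
Betancourt et al.\ \cite{BLEMA} optimized over memoryless strategies at all speeds. They left strategies with memory for future work, and suggested that memory might recover directional information. Leighton et al.\ \cite{LBEMA}, in the line of \cite{TL}, bounded the information rate of any stationary controller by the entropy production of the passive dynamics. In our notation their bound is
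\begin{equation}\label{def:Rstar}
 \I\ge R_*(v):=\min\Big\{J(p):\ \int s\,p\dd\sigma\ge v\Big\},\qquad J(p)=\int\frac{|\nabla p|^2}p\dd\sigma,
\end{equation}
where $p$ ranges over probability densities. They showed, in the plane, that this frontier is attained by a steering rule which needs to see the side of the gradient. For a cell that measures only $s$, with arbitrary actions and memory, they showed that reversals attain the frontier asymptotically as $v\to0$. They left open what memory achieves beyond this limit.

We answer this question for three kinds of motor. In each case $R(v)$ denotes the infimum of $\I$ over strategies with speed at least $v$.
\begin{itemize}
\item[I.] Run and tumble: one unsigned turn $K$ is available. We write $R_K$.
\item[II.] All unsigned turns are available. We write $R_{\rm u}$.
\item[III.] All signed turns are available. We write $R_{\rm s}$.
\end{itemize}
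Our results are the following.
\begin{enumerate}
\item In Case I, $R_K(v)\sim d(d-1)v^2$ as $v\to0$, whatever the law of the nonzero tumbling angle. In dimension three the constant is $6$, so \eqref{eq:MKME} does not extend to cells with internal states. We also find the optimal constant under a bound on the tumbling frequency and, for uniform tumbles, the sharp asymptotics as $v\to1$.
\item In Case II, $R_{\rm u}(v)>R_*(v)$ for all $0<v<1$. In dimension three, $R_{\rm u}(1-\eps)\sim\eps^{-1}\log\log(1/\eps)$, whereas $R_*(1-\eps)$ has order $\eps^{-1}$.
\item In Case III, $R_{\rm s}(v)=R_*(v)$ for all $0<v<1$.
\end{enumerate}
All our lower bounds hold even for strategies that see the whole heading.

Section~\ref{sec:entropy} contains two entropy inequalities valid for arbitrary memory. Section~\ref{sec:asymp} treats low and high speeds, and Section~\ref{sec:frontier} decides when the frontier is attained. Section~\ref{sec:num} gives numerical values, and Section~\ref{sec:concl} concludes. An estimate on successive turns is proved in the appendix.

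\section{Entropy inequalities}\label{sec:entropy}

We use three consequences of \eqref{def:I}. First, the chain rule gives, for every law $Q$ on records,
\begin{equation}\label{eq:upper}
 I_T\le H(P_T\,|\,Q\otimes\mathbf P).
\end{equation}
Second, if the record takes countably many values, then $P_T(\{A\},{\rm d}X)\le\mathbf P^A({\rm d}X)$, so $I_T$ is at most the Shannon entropy of the record. Third, for an integrable functional $F$, the variational formula for relative entropy gives
\begin{equation}\label{eq:DV}
 \int e^F\dd\mathbf P^A\le1\ \text{ for all }A\qquad\Longrightarrow\qquad I_T\ge\E F .
\end{equation}

Throughout, $U=1-s$ and $w=s^2-1/d$. Unsigned turns are symmetric in $L^2(\sigma)$ and commute with each other and with $\Delta$. We have
\begin{equation}\label{eq:harm}
 \Delta s=-ns,\quad \Delta w=-2d\,w,\quad K_as=\alpha_1s,\quad K_aw=\alpha_2w,
\end{equation}
with $\alpha_1=\int\cos\vartheta\,a({\rm d}\vartheta)$ and $\alpha_2=1-\frac dn\int\sin^2\vartheta\,a({\rm d}\vartheta)$. The letters $c,C$ denote positive constants whose value may vary.

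The first lemma adds to \eqref{def:Rstar} a term for the information destroyed by the turns. Put $\B\phi=-2\Delta\phi-|\nabla\phi|^2$, and let $K_a^*$ be the adjoint kernel of $K_a$.

\begin{lem}\label{lem:main}
Let $0=t_0<\dots<t_m=T$. For $t\in(t_j,t_{j+1}]$ let $\phi_t=\phi_j$, where $\phi_j$ is a smooth function determined by the record up to time $t_j$, uniformly bounded in $C^2$. Let $g_k(x,x')$ be uniformly bounded functions determined by the record, such that
\begin{equation}\label{cond:g}
 \int e^{g_k(x,x')}K^*_{a_k}(x',{\rm d}x)\le1\qquad\text{for all }x'.
\end{equation}
Then every strategy satisfies
\[
 I_T\ge\E\int_0^T\B\phi_t(X_t)\dd t+\E\sum_{k\le N_T}g_k(X_k^-,X_k^+).
\]
\end{lem}

\begin{proof}
Cut $[0,T]$ at the $t_j$ and at the turns. To each piece $(t',t'')$, on which $\phi_t=\phi$, attach
\[
 \phi(X_{t'})-\phi(X_{t''-})-\int_{t'}^{t''}(\Delta\phi+|\nabla\phi|^2)(X_t)\dd t .
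\]
Let $F$ be the sum of these quantities and of the $g_k(X_k^-,X_k^+)$. Under $\mathbf P^A$ the functions $\phi_j,g_k$ are fixed, and the heading has law $\sigma$ at all times. The time-reversed trajectory is therefore a Brownian motion with jumps $K^*_{a_k}$. Given the later part of the trajectory, the factor of $e^F$ attached to a piece has mean one, being an exponential martingale. The factor attached to a turn has mean at most one, by \eqref{cond:g}. Hence \eqref{eq:DV} applies. Under $P_T$, the function $\phi_t$ is predictable. By It\^o's formula, the increments $\phi(X_{t'})-\phi(X_{t''-})$ have total expectation $-\E\int_0^T\Delta\phi_t(X_t)\dd t$. This gives the stated value of $\E F$.
\end{proof}

Recall that $J(\mu)=\sup_\phi\int\B\phi\dd\mu$ for every probability $\mu$, where $J(\mu)=\infty$ unless $\mu=p\sigma$ with $\sqrt p\in H^1$; see \cite{DV}. Let $\mu_T$ be the average over $[0,T]$ of the law of $X_t$. Taking $\phi_t$ constant, we obtain
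\begin{equation}\label{eq:static}
 I_T\ge TJ(\mu_T)+\E\sum_{k\le N_T}g_k(X_k^-,X_k^+).
\end{equation}
The function $R_*$ is convex and finite on $(-1,1)$, hence continuous. So the choice $g_k=0$ proves \eqref{def:Rstar} for all our strategies.

We need two bounds on $J$. The logarithmic Sobolev inequality on $\mathbb S^n$ states that $J(\mu)\ge2nH(\mu|\sigma)$ \cite{MW,W}. A comparison of moments gives $\int e^{ts}\dd\sigma\le e^{t^2/2d}$. Therefore
\begin{equation}\label{eq:LSI}
 J(\mu)\ge2nH(\mu|\sigma)\ge dn\Big(\int s\dd\mu\Big)^2 .
\end{equation}
Moreover $\B(\kappa s)\ge2n\kappa s-2\kappa^2U$, and optimizing in $\kappa$ gives
\begin{equation}\label{eq:Rhigh}
 R_*(v)\ge\frac{n^2v^2}{2(1-v)}\qquad(0<v<1).
\end{equation}
Densities proportional to $e^{\kappa s}$ show that this is the order of $R_*$ as $v\to1$.

The second lemma is meant for speeds close to one. It charges each short time window with the amount by which its turns spread the heading.

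\begin{lem}\label{lem:window}
Consider a strategy with unsigned turns and speed at least $1-\eps$, where $0<\eps<1/2$. Let $\delta=\eta\eps$ with $0<\eta\le1$. For a grid $t_j=t_0+j\delta$, $0\le j\le m$, let $k_j$ be the density with respect to $\sigma$ of the kernel $e^{\delta\Delta}\prod_{t_j<T_k\le t_{j+1}}K_{a_k}$, and put
\[
 \Gamma_j=-\log\big(\eps^{n/2}\|k_j\|_\infty\big).
\]
Write $\av{\,\cdot\,}$ for the expectation averaged over $0\le j<m$. Then $\Gamma_j\ge-C_\eta$, and for large $m$ one can choose $t_0\in[0,\delta)$ so that
\begin{equation}\label{eq:window}
 \av{U(X_{t_j})}\le2\eps,\qquad \delta\,\I\ge\limsup_{m\to\infty}\av{\Gamma_j}-C .
\end{equation}
The same holds if each $K_{a_k}$ is replaced by $K^{\vartheta_k}$, where $\vartheta_k$ is the angle between $X_k^-$ and $X_k^+$.
\end{lem}

\begin{proof}
The heat kernel is at most $C\delta^{-n/2}$, which bounds $\Gamma_j$ from below. The first inequality in \eqref{eq:window} holds on average over $t_0$, hence for some $t_0$. Let $f$ be the probability density proportional to $e^{-U/\eps}$, so that $f\ge c\,\eps^{-n/2}e^{-U/\eps}$. Under $\mathbf P^A$ the vector $(X_{t_j})_{j\le m}$ has density $\prod_jk_j(x_j,x_{j+1})$. Thus
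\[
 F=\sum_{j<m}\big(\log f(X_{t_j})-\log\|k_j\|_\infty\big)
\]
satisfies the hypothesis of \eqref{eq:DV}, and $I_{(m+1)\delta}\ge\E F\ge m(\av{\Gamma_j}-C)$. For the last assertion, condition on the angles under $\mathbf P^A$ and argue in the same way.
\end{proof}

\section{Asymptotics at low and high speed}\label{sec:asymp}

\subsection{Run and tumble at low speed}

Let $R_K(v,\nu)$ be defined as $R_K(v)$, with the further constraint that the turning frequency is at most $\nu$.

\begin{thm}\label{thm:low}
Let $K$ be an unsigned turn whose angle is almost surely nonzero, and let $\alpha=\alpha_1$. Let $\nu>0$ satisfy $(1-\alpha)\nu+\alpha n>0$, which is automatic if $\alpha\ge0$. Then, as $v\to0$,
\begin{equation}\label{eq:Cnu}
 R_K(v,\nu)=C_\nu v^2+O(v^3),\qquad C_\nu=dn\Big(1+\frac{(1+\alpha)\,n}{2(1-\alpha)\,\nu}\Big).
\end{equation}
This value is achieved by a cell with two internal states. Moreover $R_K(v)\sim dn\,v^2$. For uniform tumbles, $R_K(v,\nu)\ge C_\nu v^2$ for all $0<v<1$.
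\end{thm}

\begin{proof}
Set $\kappa=dnv/((1-\alpha)\nu)$.

\step{Lower bound}
If $\alpha=-1$, the bound follows from \eqref{eq:static} and \eqref{eq:LSI}. Otherwise $\alpha_2<1$. By \eqref{eq:harm}, under $K(x',\cdot)$ the variable $s$ has mean $\alpha s(x')$ and variance
\[
 V(x')=\frac{1-\alpha^2}d+(\alpha_2-\alpha^2)\,w(x').
\]
So for $\kappa\le1$ and a suitable $C$, condition \eqref{cond:g} holds for
\[
 g(x,x')=-\kappa\big(s(x)-\alpha s(x')\big)-\tfrac12\kappa^2V(x')-C\kappa^3 .
\]
Dynkin's formula for $s$ and $w$ gives
\[
 (1-\alpha)\,\E\!\sum_{k\le N_T}\!s(X_k^-)=-nT\!\int s\dd\mu_T+O(1),\qquad
 (1-\alpha_2)\,\E\!\sum_{k\le N_T}\!w(X_k^-)=-2d\,T\!\int w\dd\mu_T+O(1).
\]
The corresponding sums over the $X_k^+$ are $\alpha$ and $\alpha_2$ times those over the $X_k^-$. Pinsker's inequality, \eqref{eq:LSI}, and \eqref{eq:static} with $g_k=0$ give $|\int w\dd\mu_T|\le(I_T/T)^{1/2}$. Inserting $g$ in \eqref{eq:static} and letting $T\to\infty$, we find, when $\I$ is finite,
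\[
 \I\ge dn\,v^2+\kappa(1+\alpha)nv-\frac{\kappa^2(1-\alpha^2)\nu}{2d}-C\kappa^2\sqrt\I-C\nu\kappa^3 .
\]
The first three terms add up to $C_\nu v^2$. We may assume $\I\le C_\nu v^2$, and then the other terms are $O(v^3)$. For uniform tumbles, $g=-\kappa s(x)-\kappa^2/2d$ is admissible for every $\kappa$, and there is no error term.

\step{Upper bound}
As in \cite{EO,PSTY}, we describe the cell by a kinetic equation in the heading and an internal state, and read the drift from its stationary solution. The internal state is $1$ (running) or $0$ (searching). Write $\ell_b=1+bs$, and define $b_-,b_0,b_1,h$ by
\[
 b_-=-\kappa,\qquad b_0=\alpha b_-,\qquad vb_0+(1-v)b_1=d\,v,\qquad h=\frac{n(1-v)b_1}{b_1-b_-}.
\]
The three numbers $b_-,b_0,b_1$ are $O(v)$. Also $h\to n(1-\alpha)\nu/((1-\alpha)\nu+n)$ as $v\to0$, and this limit lies in $(0,\nu)$ by the assumption on $\nu$. For small $v$ the following rates are therefore positive and bounded:
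\[
\begin{array}{lll}
 1\to0 & \text{with a tumble,} & \text{at rate }\ h\,\ell_{b_-}/\big((1-v)\ell_{b_1}\big),\\[2pt]
 0\to0 & \text{with a tumble,} & \text{at rate }\ (\nu-h)\,\ell_{b_-}/(v\,\ell_{b_0}),\\[2pt]
 0\to1 & \text{without a tumble,} & \text{at rate }\ h\,\ell_{b_1}/(v\,\ell_{b_0}).
\end{array}
\]
The densities $f_0=v\ell_{b_0}$ and $f_1=(1-v)\ell_{b_1}$ are stationary. Indeed, the equation for $f_1$ and the sum of the two equations read
\[
 \Delta f_1+h(\ell_{b_1}-\ell_{b_-})=0,\qquad \Delta(f_0+f_1)+\nu(K-1)\ell_{b_-}=0,
\]
and both follow from \eqref{eq:harm}. The heat kernel is positive, so Doeblin's condition holds and the law of the process converges to $(f_0,f_1)$. The speed is $v$ and the tumbling frequency is $\nu$.

Let $Q$ be the law of the record when every $\ell_b$ in the rates is replaced by $1$. That cell is blind, so its record and trajectory have joint law $Q\otimes\mathbf P$. We apply Girsanov's formula to the two processes, internal states included. Forgetting the internal state decreases relative entropy, so \eqref{eq:upper} gives
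\begin{equation}\label{eq:auto}
 \I\le hH(\ell_{b_-}|\ell_{b_1})+(\nu-h)H(\ell_{b_-}|\ell_{b_0})+hH(\ell_{b_1}|\ell_{b_0}).
\end{equation}
Here $H(\ell_b|\ell_{b'})=(b-b')^2/2d+O(v^3)$. The equation for $f_0$ gives $(\nu-h)b_-+hb_1=\nu b_0+O(v^2)$. Up to $O(v^3)$, the right side of \eqref{eq:auto} multiplied by $2d$ is thus
\[
 h(b_1-b_-)^2+(\nu-h)b_-^2+hb_1^2-\nu b_0^2=2hb_1(b_1-b_-)+\nu(1-\alpha^2)b_-^2 .
\]
This equals $2nd^2v^2+\nu(1-\alpha^2)\kappa^2+O(v^3)=2d\,C_\nu v^2+O(v^3)$, which proves \eqref{eq:Cnu}.

Finally, $dn\,v^2\le R_K(v)\le R_K(v,\nu)$, and $C_\nu\to dn$ as $\nu\to\infty$.
\end{proof}

\begin{rmk}
The bound \eqref{eq:auto} also pays for the information that enters the internal state, so the gain does not come from hidden measurements. A tumble destroys whatever the record reveals about the heading, and the cell saves information by grouping its tumbles in bursts, during which the record reveals little. This behavior resembles the pirouettes of {\it C.~elegans} \cite{PML}.
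\end{rmk}

\subsection{Run and tumble at high speed}

\begin{thm}\label{thm:high}
For uniform tumbles, as $\eps\to0$,
\[
 R_K(1-\eps)\sim\frac{(d-1)^3}{4(d+1)}\,\frac{\log(1/\eps)}\eps .
\]
\end{thm}

\begin{proof}
\step{Lower bound}
We use Lemma~\ref{lem:window}. Let $B_j$ be the event that there is a tumble in $(t_j,t_{j+1}]$. On $B_j$ we have $k_j=1$, so $\Gamma_j=\frac n2\log(1/\eps)$. It remains to bound $\av{\mathbf 1_{B_j}}$ from below.

Let $b=2(n+2)\eps/n$ and $W=1-(1-U/b)_+^2$. This is a $C^{1,1}$ function with values in $[0,1]$. From $\Delta U=n(1-U)$ and $|\nabla U|^2=U(2-U)$ we get, almost everywhere,
\[
 \frac n\eps\ \ge\ \Delta W\ \ge\ \frac{2n}b-\frac{2(n+2)}{b^2}\,U-2n .
\]
It\^o's formula, applied up to the first tumble of the window, gives
\[
 \E W(X_{t_{j+1}})-\E W(X_{t_j})\ge\E\int_{t_j}^{t_{j+1}}\Delta W(X_t)\dd t-(1+n\eta)\,\PP(B_j).
\]
The left side telescopes, and the long-time average of $\E U(X_t)$ is at most $\eps$. Hence
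\[
 (1+n\eta)\liminf_{m\to\infty}\av{\mathbf 1_{B_j}}\ge\delta\Big(\frac{n^2}{2(n+2)\eps}-2n\Big).
\]
We insert this in \eqref{eq:window}, let $\eps\to0$, and then let $\eta\to0$. This gives the constant $n^3/(4(n+2))$.

\step{Upper bound}
We use a sampled version of the threshold rule of \cite{SFBK}, with two thresholds. Fix $0<\eta<B<2(n+2)/n$ and $\delta=\eta\eps$. At each time $j\delta$, $j\ge1$, at which $U>B\eps$, the cell tumbles repeatedly until $U\le\eta\eps$. These bursts are renewal times.

Take normal coordinates at $e_1$, and divide lengths by $\sqrt\eps$ and times by $\eps$. As $\eps\to0$ and then $\eta\to0$, the path between two bursts converges in law to a Brownian motion $\xi$ in $\mathbb R^n$ with generator $\Delta$, started at $0$ and stopped when $|\xi|^2/2=B$. The rescaled duration has uniformly exponential tails, and $U/\eps$ has bounded moments during a time step that starts in $\{U\le B\eps\}$. So the mean duration and the mean integral of $U/\eps$ also converge. By Dynkin's formula for $|\xi|^2$ and $|\xi|^4$, their limits are $B/n$ and $B^2/(2(n+2))$.

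By the renewal theorem, the long-time average of $U/\eps$ tends to $nB/(2(n+2))<1$. The speed thus exceeds $1-\eps$, and bursts occur at rate $(1+o(1))\,n/(B\eps)$. The record consists of the numbers $M_j$ of tumbles at the times $j\delta$. Given $M_j>0$, the variable $M_j$ is geometric with parameter $q=\sigma(U\le\eta\eps)\ge c(\eta\eps)^{n/2}$. The entropy of $M_j$ is therefore at most $\log2+\PP(M_j>0)\log(e/q)$, and
\[
 \I\le(1+o(1))\,\frac{n^2}{2B}\,\frac{\log(1/\eps)}\eps+\frac{C_\eta}\eps .
\]
We conclude by letting $B$ increase to $2(n+2)/n$.
\end{proof}

\subsection{Unsigned turns at high speed}

A cell that chooses its turning angles can try to correct a small error by small turns. In the plane this changes the cost only by a constant factor. In three dimensions, the attempts occasionally drive the heading far away, and every scale contributes to the cost.

\begin{thm}\label{thm:loglog}
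As $\eps\to0$, $R_{\rm u}(1-\eps)$ has order $1/\eps$ if $d=2$, and
\[
 R_{\rm u}(1-\eps)\sim\frac{\log\log(1/\eps)}\eps\qquad\text{if }d=3 .
\]
\end{thm}

\begin{proof}
\step{Upper bound}
Fix $0<\eta<1/2$, and let $\delta=\eta\eps$, $b=2(1-\eta)\eps$ and $\mathcal C=\{U\le b\}$. The heat kernel $e^{\delta\Delta}$ is an unsigned turn. At each time $j\delta$, $j\ge1$, the cell repeats this turn as long as its heading is outside $\mathcal C$.

A run of length $\delta$ and a turn have the same kernel. So $(X_{j\delta})_{j\ge1}$ is the Markov chain with kernel $e^{\delta\Delta}$, observed at its visits to $\mathcal C$. It satisfies Doeblin's condition and has invariant law $\sigma(\cdot\,|\mathcal C)$. For $d\le3$ the mean of $U$ under this law is at most $b/2$. The speed is therefore at least
\[
 \frac{1-e^{-n\delta}}{n\delta}\Big(1-\frac b2\Big)\ge1-\delta-\frac b2=1-\eps .
\]
The record is determined by the successive return times to $\mathcal C$. Let $M$ be a return time in the stationary regime. Bounding its entropy by means of the law proportional to $l^{-1-\eta}$, $l\ge1$, we get
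\begin{equation}\label{eq:code}
 \delta\,\I\le(1+\eta)\,\E\log M+C_\eta .
\end{equation}

By reversibility, $\sigma(\mathcal C)\PP(M>l)$ is the probability that the chain started from $\sigma$ first visits $\mathcal C$ at step $l$. The chain is a sampled Brownian motion, so on this event the Brownian hitting time $\tau_{\mathcal C}$ is at most $l\delta$. For $\gamma>0$ it follows that
\[
 1-\E e^{-\gamma\delta M}\le\gamma\delta\sum_{l\ge0}e^{-\gamma\delta l}\,\PP(M>l)\le\frac{\delta}{\sigma(\mathcal C)}\,\gamma\,\E_\sigma e^{-\gamma\tau_{\mathcal C}}=\frac\delta{\sigma(\mathcal C)}\,{\rm cap}_\gamma .
\]
The last equality is the Dirichlet principle, with
\[
 {\rm cap}_\gamma=\min\Big\{\int(|\nabla f|^2+\gamma f^2)\dd\sigma:\ f=1\text{ on }\mathcal C\Big\}\le\gamma .
\]
Now $\log M=\int_0^\infty(e^{-\gamma\delta}-e^{-\gamma\delta M})\dd\gamma/\gamma$, and the range $\gamma>1/(eb)$ contributes at most $C_\eta$. Hence
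\begin{equation}\label{eq:logM}
 \E\log M\le C_\eta+\frac\delta{\sigma(\mathcal C)}\Big(1+\int_1^{1/(eb)}{\rm cap}_\gamma\,\frac{{\rm d}\gamma}\gamma\Big).
\end{equation}

If $d=2$, the function $f=(1-\sqrt\gamma\,{\rm dist}(\cdot,\mathcal C))_+$ gives ${\rm cap}_\gamma\le C\sqrt\gamma$ on the range of integration. Since $\sigma(\mathcal C)\ge c\sqrt b$, we obtain $\I\le C_\eta/\eps$. With \eqref{eq:Rhigh}, this settles the planar case.

If $d=3$, then $U$ is uniform on $[0,2]$ under $\sigma$, and $\sigma(\mathcal C)=(1-\eta)\eps$. Put $u=\log(1/(\gamma b))$. The function $f=\min\{1,u^{-1}\log_+(1/(\gamma U))\}$ gives ${\rm cap}_\gamma\le u^{-1}+u^{-2}$. The integral in \eqref{eq:logM} is thus at most $\log\log(1/b)+1$. By \eqref{eq:code},
\[
 \eps\,\I\le\frac{1+\eta}{1-\eta}\log\log(1/\eps)+C_\eta ,
\]
and $\eta$ is arbitrary.

\step{Lower bound for $d=3$}
We use Lemma~\ref{lem:window} with $\delta=\eps$ and with the realized angles. Let $r(x)\in[0,\pi/2]$ be the distance from $x$ to $\{e_1,-e_1\}$. A turn by $\vartheta$ is a turn by $\pi-\vartheta$ followed by $x\mapsto-x$. This last map changes neither $r$ nor $\|k_j\|_\infty$. In estimating these two quantities we may therefore assume that all angles are at most $\pi/2$.

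Fix a large constant $u_0$. For $u_0\le u\le\frac12\log(1/\eps)$, put $r_u=(\eps e^u)^{1/2}\le\eps^{1/4}$. Let $B_j(u)$ be the event that $r\ge r_u$ at some moment from $X_{t_j}$ to $X_{t_{j+1}}$, moments between simultaneous turns included. We first show that, for large $m$,
\begin{equation}\label{eq:escape}
 \av{\mathbf 1_{B_j(u)}}\ge\frac{1-2\eps}{u+C}.
\end{equation}

Let $z=\tan^2(r/2)$ and $W=\omega(z/\eps)$, where $\omega(t)=2t-t^2/2$ for $t\le1$ and $\omega(t)=\frac32+\log t$ for $t\ge1$. In stereographic coordinates one finds, on both open hemispheres,
\[
 \Delta W=(1+z)^2G\ge G,\qquad G=\frac2\eps\Big(1-\frac z\eps\Big)_+ .
\]
Let $W_u$ be $W$ truncated at its value for $r=3r_u$, so that $0\le W_u\le u+C$. If $r(x)<r_u$, then $K^\vartheta W_u(x)\ge W_u(x)$. For $\vartheta\le2r_u$ this is the mean value inequality for subharmonic functions. For $2r_u<\vartheta\le\pi/2$ the turn lands in $\{r\ge r_u\}$, where $W_u$ is larger. Stopping at the first moment with $r\ge r_u$, and using $\eps G\le2$, we get
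\[
 \E W_u(X_{t_{j+1}})-\E W_u(X_{t_j})\ge\E\int_{t_j}^{t_{j+1}}G(X_t)\dd t-(u+C)\,\PP(B_j(u)).
\]
Since $z\le U/(2-U)$, we have $\eps G\ge2-U/(\eps(1-\eps))$ everywhere. Averaging over $j$ gives \eqref{eq:escape}, uniformly in $u$.

By Lemma~\ref{lem:spread} in the appendix, given $B_j(u)$, with probability at least $1-C/u$ we have
\[
 \Gamma_j\ge u-14\log u-C\qquad\text{or}\qquad r(X_{t_{j+1}})\ge r_uu^{-6}.
\]
As $U\ge cr^2$, Markov's inequality and \eqref{eq:window} show that the second event has average probability at most $Cu^{12}e^{-u}$. Therefore
\[
 \av{\mathbf 1_{\{\Gamma_j\ge u-14\log u-C\}}}\ge\frac1u-\frac C{u^2}.
\]
We multiply by $1-14/u$, integrate in $u$, and use $\Gamma_j\ge-C$. This gives $\av{\Gamma_j}\ge\log\log(1/\eps)-C$, and \eqref{eq:window} completes the proof.
\end{proof}

\section{Attainability of the frontier $R_*$}\label{sec:frontier}

We now fix the speed and answer the question of \cite{LBEMA}.

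\begin{thm}\label{thm:frontier}
Let $d\ge2$ and $0<v<1$. Then

\smallskip
\noindent (a) $R_{\rm s}(v)=R_*(v)$;

\smallskip
\noindent (b) $R_{\rm u}(v)>R_*(v)$.
\end{thm}

\begin{proof}
We first describe the minimizer in \eqref{def:Rstar} and prove (a). For (b), we show that a nearly optimal strategy must keep two conditional moments of the heading near fixed values, while its turns destroy almost no information. A convex function of these moments then shows that the two requirements are incompatible. Constants may depend on $d$ and $v$.

\step{The ground state}
For $\beta>0$ let $E_\beta$ be the lowest eigenvalue of $-4\Delta-\beta s$, let $\psi>0$ be its normalized eigenfunction, and let $p=\psi^2$. Then $E_\beta<0$ and $\psi$ is a smooth function of $s$. The integral $\int sp\dd\sigma$ is continuous in $\beta$, with limits $0$ and $1$ as $\beta\to0$ and $\beta\to\infty$. Choose $\beta$ so that it equals $v$. We have
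\begin{equation}\label{eq:ground}
 \B(\log p)=-4\Delta\psi/\psi=E_\beta+\beta s,\qquad\text{hence}\qquad R_*(v)=J(p)=E_\beta+\beta v .
\end{equation}

We claim that $m_*:=\int wp\dd\sigma>0$. Continuous functions of $s$ with nonnegative Gegenbauer coefficients are stable under products \cite{Sch} and under the heat flow, and they include $e^{ts}$ for $t\ge0$. By Trotter's formula, $e^{t(4\Delta+\beta s)}1$ has nonnegative coefficients. Letting $t\to\infty$, so has $\psi$. Integrating the eigenvalue equation gives $\beta\int s\psi=-E_\beta\int\psi>0$. Thus $\psi-cs$ has nonnegative coefficients for some $c>0$, and $m_*\ge c^2\int ws^2\dd\sigma>0$.

\step{Proof of (a)}
Fix rotations $b_1,\dots,b_d$ such that the vectors $b_l^{-1}e_1$ form a basis. They can be as close to the identity as we like. At each time $j\tau$, $j\ge1$, a fixed sequence of turns takes the current point $x$ through $b_1x,\dots,b_dx$ and back to $x$. The readings $s(b_lx)=x\cdot b_l^{-1}e_1$ determine $x$.

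The cell then applies the time-reversal rule of \cite{HP,LBEMA}. Let $\rho_\tau$ be the heat kernel measure on $SO(d)$, normalized by $\int f(ax)\rho_\tau({\rm d}a)=e^{\tau\Delta}f(x)$, and let $p_\tau=e^{\tau\Delta}p$. The cell makes a turn $a$ drawn from the law
\[
 \frac{p(ax)}{p_\tau(x)}\,\rho_\tau({\rm d}a).
\]
If $x$ has density $p_\tau$, then $ax$ has density $p$. By Doeblin's condition the law of $X_{j\tau}$ converges to $p\sigma$, so the speed is $v(1-e^{-n\tau})/(n\tau)$.

In \eqref{eq:upper}, let $Q$ make the same fixed turns and draw the rotations $a$ independently from $\rho_\tau$. The log-likelihood ratio is the sum of the terms $\log p(ax)-\log p_\tau(x)$. Hence
\[
 \I\le\frac1\tau\int(p\log p-p_\tau\log p_\tau)\dd\sigma\longrightarrow J(p)\qquad\text{as }\tau\to0 .
\]
Applying this with any $v'>v$ in place of $v$ gives $R_{\rm s}(v)\le R_*(v')$. Since $R_*$ is continuous and $R_{\rm s}\ge R_*$, (a) follows.

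\step{Conditional moments}
Consider now a strategy with unsigned turns. Put $Y=(s/v,\,w/m_*)$ and $y_*=(1,1)$. Then $\int Yp\dd\sigma=y_*$ and $\Delta Y=-LY$, where $L={\rm diag}(n,2d)$. Fix $T$ and a grid $t_j=j\delta$ with $\delta=T/m$. Define
\[
 Z_j=\E\big[Y(X_{t_j})\,\big|\,\text{record up to }t_j\big],\qquad M_k^\pm=\E\big[Y(X_k^\pm)\,\big|\,T_1,a_1,\dots,T_k,a_k\big].
\]
By \eqref{eq:harm}, $M^+_{k,l}=\alpha_lM^-_{k,l}$ for $l=1,2$, where $\alpha_l=\alpha_l(a_k)$. Set
\[
 \Lambda_k=\sum_{l=1,2}(1-\alpha_l^2)(M^-_{k,l})^2,\qquad \mathcal L=\E\sum_{k\le N_T}\Lambda_k,\qquad \mathcal D=\delta\sum_{j<m}\E|Z_j-y_*|^2 .
\]
Separating the windows that contain a turn from the others, we have
\begin{equation}\label{eq:err}
 \sum_{j<m}\E\int_{t_j}^{t_{j+1}}|Y(X_t)-Y(X_{t_j})|\dd t\le C\,{\rm err},\qquad{\rm err}:=T\sqrt\delta+\delta\,\E N_T .
\end{equation}

\step{The excess information controls $\mathcal D$ and $\mathcal L$}
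Since $Y-y_*$ has mean zero under $p$, the corrector equation
\[
 -2\,\nabla\cdot(p\nabla f)=p\,(Y-y_*)
\]
has a smooth solution $f=(f_1,f_2)$. For $0<\kappa\le1$, take $\phi_j=\log p+\kappa(Z_j-y_*)\cdot f$. By \eqref{eq:ground},
\[
 \B\phi_j\ge E_\beta+\beta s+\kappa(Z_j-y_*)\cdot(Y-y_*)-C\kappa^2|Z_j-y_*|^2 .
\]

Next let $\xi_k(x,x')=M_k^-\cdot\big(Y(x)-K_{a_k}Y(x')\big)$. This function is bounded, and centered under $K_{a_k}(x',{\rm d}x)$. The variance $K_a(Y_l^2)-(K_aY_l)^2$ is a nonnegative polynomial on the sphere, of degree at most four, with integral $(1-\alpha_l^2)\int Y_l^2\dd\sigma$. By equivalence of norms in finite dimension, it is at most $C(1-\alpha_l^2)$, uniformly in $a$. So $\xi_k$ has variance at most $C\Lambda_k$, and $g_k=\kappa\xi_k-C\kappa^2\Lambda_k$ satisfies \eqref{cond:g} for a suitable $C$. Under the law of the strategy, the conditional expectation of $\xi_k(X_k^-,X_k^+)$ given $T_1,a_1,\dots,T_k,a_k$ equals $\Lambda_k$.

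We fix $\kappa$ small. Lemma~\ref{lem:main} and \eqref{eq:err} then give
\begin{equation}\label{eq:excess}
 I_T\ge T\Big(E_\beta+\beta\int s\dd\mu_T\Big)+c\,(\mathcal D+\mathcal L)-C\,{\rm err}.
\end{equation}

\step{A convex function}
Define on $\mathbb R^2$
\[
 \Phi(y)=\max\Big\{1,\ |y_2|,\ \Big(2+\frac1n\Big)|y_1|-y_2-\frac1{2n}\Big\},
\]
and let $\zeta(y)$ be a measurable choice of subgradient. We only evaluate these functions on the convex hull of the range of $Y$, which is compact. Near $y_*$ the third expression is strictly the largest. There $-\zeta(y)\cdot Ly=-(2n+1)y_1+(2n+2)y_2$, which equals $1$ at $y_*$. Since $\zeta$ is bounded,
\begin{equation}\label{eq:drift}
 -\zeta(y)\cdot Ly\ge\tfrac12-C|y-y_*|^2 .
\end{equation}
Thus diffusion increases $\Phi$ near $y_*$. A turn can lower $\Phi$ only at a cost:
\begin{equation}\label{eq:drop}
 \Phi(M_k^-)-\Phi(M_k^+)\le C\Lambda_k .
\end{equation}
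To prove this, put $y=M_k^-$ and consider which expression attains the maximum at $y$. If it is the first, the left side is nonpositive. If it is the second, then $|y_2|\ge1$, and the left side is at most $(1-|\alpha_2|)|y_2|\le(1-\alpha_2^2)y_2^2$. If it is the third, comparison with the second gives $(2+\frac1n)|y_1|\ge\frac1{2n}$. The left side is then at most
\[
 3(1-|\alpha_1|)|y_1|+(1-\alpha_2)|y_2|\le C(1-\alpha_1^2)\le C(1-\alpha_1^2)\,y_1^2 ,
\]
because $1-\alpha_2\le\frac dn(1-\alpha_1^2)$ by Jensen's inequality.

\step{Proof of (b)}
List the grid times and the turns up to $T$ in chronological order, placing turns at a grid time before that grid time. Let $\mathcal H_i$ be generated by the times, types and labels of the events up to the $i$-th. Let $y_i^-$ and $y_i^+$ be the conditional expectations, given $\mathcal H_i$, of $Y$ just before and just after the $i$-th event. Then $y_i^\pm=Z_j$ if this event is the grid time $t_j$, and $y_i^\pm=M_k^\pm$ if it is the $k$-th turn. Between two events the heading is Brownian. By convexity and Dynkin's formula,
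\[
 \E\big[\Phi(y^-_{i+1})-\Phi(y_i^+)\,\big|\,\mathcal H_i\big]\ge-\E\Big[\int\zeta(y_i^+)\cdot LY(X_t)\dd t\,\Big|\,\mathcal H_i\Big],
\]
where the integral runs between the two events.

We sum over $i$, which is allowed since $\E N_T<\infty$. In a window without turns, $y_i^+=Z_j$. The other windows have total length at most $\delta N_T$. Using \eqref{eq:drop}, \eqref{eq:err} and \eqref{eq:drift}, we obtain
\[
 C+C\mathcal L\ \ge\ -\delta\sum_{j<m}\E\big[\zeta(Z_j)\cdot LZ_j\big]-C\,{\rm err}\ \ge\ \frac T2-C\mathcal D-C\,{\rm err}.
\]
So $\mathcal D+\mathcal L\ge cT-C-C\,{\rm err}$. We insert this in \eqref{eq:excess}, let $\delta\to0$, and then let $T\to\infty$. Every strategy with speed at least $v$ thus satisfies $\I\ge E_\beta+\beta v+c=R_*(v)+c$, with $c>0$ independent of the strategy.
\end{proof}

\begin{rmk}
Part (a) does not depend on simultaneous turns. One may separate the turns of a cycle by a time $\tau'$, and apply the same rule to the approximate point computed from the readings. As $\tau'\to0$, the transition kernel from the middle of one long run to the middle of the next converges uniformly in total variation. Doeblin's condition is uniform, and the log-likelihood ratio of a cycle is bounded and continuous. So the speed and the bound on $\I$ converge.
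\end{rmk}

\begin{rmk}
As in \cite{LBEMA}, definition \eqref{def:I} charges the information that reaches the actions. The strategy of (a) stores $d$ readings for a short time, and these are not charged separately. The strategies of Section~\ref{sec:asymp} need no such storage.
\end{rmk}

\section{Numerical illustration}\label{sec:num}

For $d=3$, the first coefficient in \eqref{eq:MKME} exceeds $C_\nu$ by exactly $\frac3{2\nu}\big(\nu+\frac{2\alpha}{1-\alpha}\big)^2$. The table compares the two for $\alpha=0$. Its last row is the gain in speed at equal information rate and tumbling frequency.
\[
\begin{array}{l|cccc}
 \text{tumbling frequency }\nu & 1&2&5&20\\ \hline
 \I/v^2\text{ from \eqref{eq:MKME}} & 13.5&12&14.7&36.3\\
 \I/v^2\text{ from \eqref{eq:Cnu}} & 12&9&7.2&6.3\\
 \text{ratio of speeds} & 1.06&1.15&1.43&2.40
\end{array}
\]
The cells measured in \cite{MKME} tumble at roughly $20D_r$. At this frequency, and neglecting the duration of tumbles, the true limit on speed is about $2.4$ times the limit for a nearly constant tumbling rate.

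\section{Conclusion}

For a cell with memory, the frontier $R_*$ is within reach with signed turns and out of reach with unsigned turns. Sensing only $s$ is not the obstacle. The loss caused by unsigned turns vanishes to leading order at low speed, where two internal states make any tumble as efficient as steering. At high speed in three dimensions, the loss is a factor of order $\log(1/\eps)$ for uniform tumbles and $\log\log(1/\eps)$ for the best choice of angles.

We have not determined the values of $R_K$ and $R_{\rm u}$ at intermediate speeds. Nor have we treated Case III when stored readings are charged.

\appendix

\section{Spreading by successive turns}

We keep the notation of the lower bound in Theorem~\ref{thm:loglog}. Thus $d=3$, $\delta=\eps$, all angles are at most $\pi/2$, and $k_j$ is computed from the realized angles.

\begin{lem}\label{lem:spread}
Let $u\ge u_0$, and condition on the past up to the first moment of the $j$-th window at which $r\ge r_u$. With probability at least $1-C/u$, either $r(X_{t_{j+1}})\ge r_uu^{-6}$ or $\Gamma_j\ge u-14\log u-C$.
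\end{lem}

\begin{proof}
Let $\varrho=r_uu^{-7}$. For $u_0$ large we have $\eps\le\varrho^2\le1$. At each turn, we reveal the angle first and the uniform direction afterwards. Divide the rest of the window into stages. A stage is closed by the turn which brings the sum of its squared angles to $\varrho^2$ or more. The last stage ends, unclosed, with the window. We show that five closed stages give the second alternative, and that with fewer the first one is very likely.

\step{Five closed stages}
The Legendre polynomials satisfy
\begin{equation}\label{eq:Leg}
 |P_l(\cos\vartheta)|\le(1+c\,l^2\vartheta^2)^{-1/4},\qquad0\le\vartheta\le\pi/2 .
\end{equation}
If $l\sin\vartheta\ge1$, this follows from Bernstein's inequality $P_l(\cos\vartheta)^2\le2/(\pi l\sin\vartheta)$ \cite[Theorem 7.3.3]{Sz}. Otherwise $l\vartheta\le\pi/2$. Now $P_l(\cos\vartheta)$ is a convex combination of the $\cos(i\vartheta)$, $|i|\le l$ \cite[\S4.9]{Sz}, and differentiating twice at $0$ shows that the mean of $i^2$ is $l(l+1)/2$. So $0\le P_l(\cos\vartheta)\le1-c\,l^2\vartheta^2$, which gives \eqref{eq:Leg}.

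The eigenvalues of $K^\vartheta$ are the numbers $P_l(\cos\vartheta)$. By \eqref{eq:Leg}, their product over a closed stage has modulus at most $(1+c\,l^2\varrho^2)^{-1/4}$. If five stages are closed, the Legendre expansion of $k_j$ gives
\[
 \|k_j\|_\infty\le\sum_{l\ge0}(2l+1)(1+c\,l^2\varrho^2)^{-5/4}\le C\varrho^{-2}.
\]
Hence $\Gamma_j\ge\log(\varrho^2/\eps)-C=u-14\log u-C$.

\step{Fewer closed stages}
Consider a stage starting at $x_0$, and let $f(x)=1-x\cdot x_0$. Then $\Delta f\le2$ and $K^\vartheta f-f\le\vartheta^2/2$. Stop just before the closing turn, or at the end of the window if that comes first. At this moment $\E f\le2\eps+\varrho^2/2\le3\varrho^2$. The heading is therefore within $u\varrho=r_uu^{-6}$ of $x_0$, except with probability $C/u^2$.

A closing turn from a point $x$ lands within $r(x)/u$ of $\pm e_1$ with probability at most $C/u$, whatever its angle. Indeed, each of these two caps is seen from $x$ within the half-angle $\arcsin\big(\sin(r(x)/u)/\sin r(x)\big)\le C/u$.

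We discard these exceptional events in the first five stages, at a total cost $C/u$. As long as $r\ge2r_uu^{-6}$ at its start, a closed stage then divides $r$ by at most $2u$, and an unclosed stage by at most $2$. For $u\ge6$ we have $(2u)^{-4}\ge2u^{-6}$. So if at most four stages are closed, the window ends with $r\ge r_uu^{-6}$.
\end{proof}

\end{document}
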